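\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Mean field limit for two dimensional opinion dynamics with attractive Coulomb interaction beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first order particles in the plane which attract each other through the Coulomb force and stick upon collision. Their mean field limit was known only while the limit density stays smooth. We prove two results beyond that regime, for independent initial positions. For a class of smooth radially decreasing laws, the empirical measure converges for all times, and the Dirac mass created at blow-up is a single cluster of particles. In contrast, for a set of initial densities which is dense in every $L^p$, $p<\infty$, the empirical measure has no deterministic limit along any subsequence. This happens at arbitrarily small times, with or without time dependent weights.
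\end{abstract}

\section{Introduction}

\subsection{General background}

This paper is about the behaviour, for large $N$, of the planar system
\begin{equation}\label{ode}
\begin{cases}
\dot x_i(t)=\frac1N\sum_{j=1}^N m_j(t)\nabla V(x_j(t)-x_i(t)), & x_i(0)=x_i^0,\\[2pt]
\dot m_i(t)=\frac1N\sum_{j=1}^N m_i(t)m_j(t)S(x_j(t)-x_i(t)), & m_i(0)=1.
\end{cases}
\end{equation}
The points $x_i\in\R^2$ are the \textit{opinions}, or particles, and the $m_i>0$ are their \textit{weights}. The potential is the attractive Coulomb potential $V(x)=\frac1{2\pi}\log|x|$, with $\nabla V(0)=0$. The kernel $S:\R^2\to\R$ is odd, bounded and Lipschitz, and $S=0$ gives the usual unweighted system. Opinions collide in finite time and then move together. The empirical measure
\[
\mu_N(t)\coloneqq\frac1N\sum_{i=1}^N m_i(t)\delta_{x_i(t)}
\]
formally approaches a solution of
\begin{equation}\label{pde}
\partial_t\mu-\mathrm{div}(\mu\,\nabla V\star\mu)=\mu\int S(y-x)\,\mu(dy),\qquad \mu(0)=\rho^0 .
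\end{equation}

For Lipschitz forces the limit is due to Dobrushin \cite{Dob}, and to Pouradier Duteil \cite{PD} when the weights evolve. Ben-Porat, Carrillo and Galtung \cite{BCG} treated the attractive Coulomb potential on the line, $V=|x|$, through a Burgers-type equation for the distribution function. Their theorem holds for all times, although the solution forms Dirac masses, and they asked about higher dimensions. For repulsive and conservative Coulomb forces that question was taken up by Ben-Porat, Carrillo and Jabin \cite{BCJ}, using the modulated energy of Serfaty \cite{Ser}. No mass concentrates in those cases.

In the attractive case with $S=0$, bounded solutions of \eqref{pde} blow up at time $1/\|\rho^0\|_\infty$, see \cite{BLL}. Nguyen and Serfaty \cite{NS} recently proved the planar mean field limit, for well prepared configurations, as long as the solution is smooth. For particles with noise see \cite{BJW}. Much less is known afterwards. The global theory of \cite{CDFLS} requires a semiconvex potential, which covers $|x|$ but not $\log|x|$. Poupaud \cite{Pou} constructed global solutions with a defect measure, without uniqueness. Bertozzi, Garnett and Laurent \cite{BGL} continued radial solutions past blow-up by reducing them to the Burgers equation, and conjectured that radially decreasing profiles describe general blow-up locally. A particle configuration is not radial, so their reduction does not apply to \eqref{ode}. To our knowledge, it was not known whether the particles follow these solutions through blow-up, or whether they always have a deterministic limit.

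\subsection{Main results}

We take the $x_i^0$ independent with density $\rho^0$, and answer both questions.

\medskip
\textit{The limit holds through blow-up for radially decreasing data.} Let $S=0$ and let $\rho^0$ be smooth and radially decreasing, with a nondegenerate maximum and regular tails (Hypothesis (H1) below). Let $\bar\mu(t)$ be the radial measure whose mass $M(t,s)$ in the centered disc of area $s$ solves
\begin{equation}\label{burgers}
\partial_tM-M\partial_sM=0,\qquad s>0 .
\end{equation}
After blow-up it has a growing atom $M(t,0)\delta_0$. Theorem \ref{thm:limit} states that, almost surely,
\[
\sup_{0\le t\le T}W_1(\mu_N(t),\bar\mu(t))\longrightarrow0\qquad\text{for every }T<\infty,
\]
where $W_1$ is the Wasserstein distance, and that the atom is the limit of one cluster. For Gaussian data the system is exactly solvable: for every $N$, its clusters evolve as the components of the Erd\H{o}s--R\'enyi random graph process (Corollary \ref{cor:ER}). Blow-up is then the birth of the giant component.

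\medskip
\textit{In general there is no deterministic limit.} Theorem \ref{thm:fail} provides compactly supported densities $\rho^0$, smooth away from one point, with the following property. For every $S$ there are $c>0$, times $t_n\downarrow0$ and disjoint $W_1$-compact sets $\mathcal A_n,\mathcal B_n$ such that
\[
\liminf_{N\to\infty}\mathbb P(\mu_N(t_n)\in\mathcal A_n)\ge c,\qquad
\liminf_{N\to\infty}\mathbb P(\mu_N(t_n)\in\mathcal B_n)\ge c .
\]
Such data are dense among the probability densities in $L^p$, for every $p<\infty$. Thus propagation of chaos fails, and the stability and convergence statements of \cite{BCG} cannot hold in the plane in the same generality. In our example a bounded number of particles decides the macroscopic outcome. The densities used are unbounded. We do not settle what happens after blow-up for smooth nonradial data, or in dimension three.

\medskip
The first proof starts from the fact that the flow preserves volume between collisions, and that volume enters each collision at an explicit rate. The same property of Coulomb fields underlies gravitational allocation \cite{CPPR}. The rates are those of the additive coalescent, whose link with sticky particles on the line is known \cite{Ber}, and we organize them with Pitman's random forests \cite{Pit}. This gives an entropy inequality which survives concentration. We then run a relative entropy argument with a commutator estimate, in the spirit of \cite{JW}. The Gronwall rate is not integrable at the blow-up time, and we cross that time by using the entropy dissipated in the atom.

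The second proof builds an infinite chain of nearly balanced pairs of masses, in which the fate of each pair dictates the fate of the next larger one. The idea that errors can climb infinitely many scales in finite time goes back to Lorenz \cite{Lor}. It is now called spontaneous stochasticity; see \cite{MR} for a rigorous lattice model.

Section 2 constructs the particle dynamics and describes the radial solution. Section 3 contains the entropy inequality. Theorems \ref{thm:limit} and \ref{thm:fail} are stated and proved in Sections 4 and 5. The computations concerning \eqref{burgers} are collected in the appendix.

\section{Preliminaries}

\subsection{Sticky solutions}

\begin{defn}
A \textup{sticky solution} of \eqref{ode} is a continuous curve on $[0,\infty)$ in which opinions that meet stay together, and which is $C^1$ and solves \eqref{ode} away from the finitely many collision times. A \textup{cluster} is a maximal set of indices with the same opinion.
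\end{defn}

As $S$ is odd, the total weight is conserved, and $|\log m_i(t)|\le\|S\|_\infty t$. Between collisions, symmetrization gives the usual weak formulation (compare \cite{Pou})
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi\,d\mu_N=-\frac1{4\pi}\iint_{x\ne y}\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}\,d\mu_N^{\otimes2}+\iint\varphi(x)S(y-x)\,d\mu_N^{\otimes2}.
\end{equation}
The quantities that we differentiate along the particle flow are continuous in time and locally Lipschitz between collisions. Differential inequalities are meant almost everywhere.

\begin{lem}\label{lem:hull}
Let finitely many points with masses $p_j>0$, $\sum p_j\ge P$, move by
\[
\dot z_i=\sum_{j:\,z_j\ne z_i}p_j\frac{z_j-z_i}{|z_j-z_i|^2}+v(t,z_i).
\]
\textup{1.} For every unit vector $e$, $\frac d{dt}\max_i z_i\cdot e\le\max_i|v(t,z_i)|$.

\noindent\textup{2.} If $v$ is $L$-Lipschitz on these points, their diameter $D$ satisfies $\frac d{dt}D^2\le2LD^2-2P$ while $D>0$.
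\end{lem}
\begin{proof}
At a point maximizing $z_i\cdot e$, each term of the sum has a nonpositive component along $e$. This proves 1. If $z-z'=De$ realizes the diameter, then
\[
\dot D\le LD-\sum_jp_j\Big(\frac{(z-z_j)\cdot e}{|z-z_j|^2}+\frac{(z_j-z')\cdot e}{|z_j-z'|^2}\Big),
\]
where $0/0=0$. The two numerators are nonnegative with sum $D$, and the denominators are at most $D^2$. This proves 2.
\end{proof}

\begin{prop}
Every initial configuration has a unique sticky solution.
\end{prop}
\begin{proof}
Treating each cluster as one point, we solve the ODE on a maximal interval $[0,T_1)$. By Lemma \ref{lem:hull} the opinions stay in their initial convex hull. Suppose $T_1<\infty$. By \eqref{weak}, $\mu_N(t)$ converges weakly as $t\uparrow T_1$, and the limit has at most $N$ atoms. The set of limit points of $x_i(t)$ is connected. It consists of atoms, because $m_i$ is bounded below. Hence $x_i(t)$ converges, and so does $m_i(t)$. By maximality two clusters have the same limit. We restart with fewer clusters, which can happen at most $N-1$ times.
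\end{proof}

\subsection{The radial solution}\label{sec:radial}

Write $s=\pi|x|^2$.

\medskip
\textbf{Hypothesis (H1).} The probability density $\rho^0(x)=f(s)$ has a finite second moment, and $f=e^{-U}$ with $U\in C^2([0,\infty))$ such that
\[
U'>0\ \text{ on }[0,\infty),\qquad \sup_{s\ge0}\big(U'(s)+(1+s)|U''(s)|\big)<\infty .
\]

Examples are the Gaussians and the normalized multiples of $e^{-\sqrt{1+|x|^2}}$ and of $(1+|x|^2)^{-p}$, $p>2$. When $S=0$ the system is invariant under $(t,x)\mapsto(c^2t,cx)$. We therefore assume $f(0)=1$, so that the blow-up time is $1$, and we set $\gamma_*\coloneqq U'(0)$.

Let $M^0(\sigma)=\int_0^\sigma f$, and let $\sigma(t,s)$ be the largest root of $\sigma-tM^0(\sigma)=s$. We regard
\[
M\coloneqq M^0(\sigma),\qquad\lambda\coloneqq f(\sigma),\qquad\gamma\coloneqq U'(\sigma),\qquad u\coloneqq1-t\lambda,\qquad\phi\coloneqq\log\lambda-t\lambda
\]
as functions of $(t,x)$. A subscript $0$ denotes the value at $x=0$, which is a function of $t$. Then $M$ solves \eqref{burgers}, and the solution of \cite{BGL} is
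\[
\bar\mu(t)=\bar a(t)\delta_0+\bar\beta(t),\qquad\bar\beta(t)\coloneqq\frac\lambda u\,dx .
\]
Here $\bar a(t)$ is the largest root of $\bar a=M^0(t\bar a)$. It is positive exactly when $t>1$. We also set
\[
k(x,y)\coloneqq\frac{(\gamma(x)x-\gamma(y)y)\cdot(x-y)}{|x-y|^2},\qquad k(x,x)\coloneqq\gamma_0,\qquad\omega\coloneqq\frac{|x|\wedge1}{\sqrt u},
\]
with $\omega=0$ at $x=0$. The following facts are proved in the appendix.

\begin{lem}\label{lem:radial}
On every bounded time interval the following hold.

\noindent\textup{1.} $u$ is comparable to $|t-1|+(|x|\wedge1)$. The functions $\bar a,u_0,\lambda_0$ are Lipschitz and $u_0\dot{\bar a}=\lambda_0\bar a$. As $t\downarrow1$ we have $\dot u_0\to1$ and $\gamma_*\dot{\bar a}\to2$. For $t>0$, the image of $\bar\beta(t)$ under $u(t,\cdot)$ is $du/(t\gamma)$ on $(u_0,1)$.

\noindent\textup{2.} $\phi$ is $C^1$, $\nabla\phi=-2\pi\gamma x$, and
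\[
-\partial_t\phi=\gamma M+\lambda=\int k(x,y)\,\bar\mu(dy),\qquad\frac12\iint k\,d\bar\mu^{\otimes2}=\frac{\gamma_0}2\bar a^2-\frac d{dt}\int\lambda\,dx .
\]
\textup{3.} The kernel $\tilde k(x,y)\coloneqq k(x,y)-\gamma(x)-\gamma(y)+\gamma_0$ satisfies $|\tilde k(x,y)|\le C\omega(x)\omega(y)$.
\end{lem}

In particular $\omega$ is continuous, and $\omega\le C\sqrt u\le C$.

\section{An entropy inequality for the particle system}

In this section $S=0$. The \textit{history} of a solution on $[0,t]$ is the list $\cP_0,\dots,\cP_p$ of its successive partitions into clusters. We only consider distinct initial opinions, so $\cP_0$ consists of singletons. A history is \textit{binary} if each $\cP_l$ is obtained by merging just two blocks $A_l,A_l'$ of $\cP_{l-1}$. Let $\mathbf r=(r_1<\dots<r_p)$ be the collision times, and let $\mathbf y=(y_B)_{B\in\cP_p}$ be the positions of the clusters at time $t$.

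\begin{lem}\label{lem:volume}
Restrict the Lebesgue measure of $\R^{2N}$ to the initial data with a given history on $[0,t]$. Its image under $\mathbf x^0\mapsto(\mathbf r,\mathbf y)$ is at most $W\,d\mathbf r\,d\mathbf y$, where $W=0$ if the history is not binary, and otherwise
\begin{equation}\label{W}
W=\prod_{l=1}^p\frac{|A_l|+|A_l'|}N=\prod_{l=1}^p\frac{|A_l||A_l'|}N\prod_{B\in\cP_p}|B| .
\end{equation}
\end{lem}
\begin{proof}
The two products agree because each block that is formed is either merged later or survives. Since $V$ is harmonic off the origin, the flow of a fixed set of clusters preserves volume. This settles $p=0$. We proceed by induction on $p$, for all $t$ at once. By volume preservation after $r_p$, it suffices to prove the bound with $\mathbf y$ evaluated at time $r_p$.

For $r_{p-1}<r<r_p$ and $B\in\cP_p$, let $y_B(r)$ be the barycenter of the opinions in $B$, and put
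\[
I(r)\coloneqq\frac1N\sum_{B\in\cP_p}\sum_{i\in B}|x_i(r)-y_B(r)|^2,\qquad\kappa\coloneqq\frac1{\pi N^2}\sum|A||A'| .
\]
The last sum runs over the unordered pairs of blocks of $\cP_{p-1}$ which lie in a common block of $\cP_p$. Forces between different blocks of $\cP_p$ stay bounded as $r\uparrow r_p$, so symmetrization gives $\dot I\to-\kappa$. Just before $r_p$, the solution therefore spends a time $(1+o(1))\varepsilon/\kappa$ in $\{I\le\varepsilon\}$.

Let $\varphi\ge0$ be continuous with compact support, and let $W'$ be the weight of $(\cP_0,\dots,\cP_{p-1})$. By Fatou's lemma and the induction hypothesis at time $r$,
\[
\int\varphi(\mathbf r,\mathbf y(r_p))\,d\mathbf x^0\le\liminf_{\varepsilon\to0}\frac{\kappa W'}\varepsilon\int\varphi(r_1,\dots,r_{p-1},r,\mathbf y)\,\mathbf 1_{I\le\varepsilon}\;dr_1\cdots dr_{p-1}\,dr\prod_{A\in\cP_{p-1}}dx_A .
\]
For fixed barycenters $\mathbf y$, the set $\{I\le\varepsilon\}$ has volume $C\varepsilon^{|\cP_{p-1}|-|\cP_p|}$ in the relative coordinates. So the limit vanishes unless exactly two blocks $A,A'$ merge. In that case the relative coordinate is $x_A-x_{A'}$, with Jacobian $1$. It ranges over a disc of area $\pi\varepsilon N(|A|+|A'|)/(|A||A'|)$. Multiplying by $\kappa/\varepsilon$ gives $(|A|+|A'|)/N$.
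\end{proof}

\begin{cor}\label{cor:ER}
Let the $x_i^0$ be independent with density $e^{-\pi|x|^2}$. Then the clusters have the law of the components of the random graph process on $\{1,\dots,N\}$ in which each edge appears independently at rate $1/N$. Given this process up to time $t$, the positions $y_B$ are independent with densities $|B|e^{-\pi|B||y|^2}$.
\end{cor}
\begin{proof}
Let $P(r)$ be the number of pairs $i<j$ in different clusters at time $r$. By \eqref{weak}, $\frac d{dr}\sum\pi|x_i|^2=-P/N$. By Lemma \ref{lem:volume}, the law of the history and of $(\mathbf r,\mathbf y)$ is thus at most
\[
\prod_l\frac{|A_l||A_l'|}N\,e^{-\frac1N\int_0^tP}\,d\mathbf r\ \prod_B|B|e^{-\pi|B||y_B|^2}dy_B .
\]
This is the asserted law. Two ordered probability measures are equal.
\end{proof}

Consider now a rooted forest on $\{1,\dots,N\}$, with a time $r_e\in[0,t]$ on each edge and a position $y\in\R^2$ at each root. It defines a history, whose clusters at time $r$ are the components formed by the edges with $r_e\le r$. A binary history with given times arises in this way from exactly $\prod|A_l||A_l'|\prod|B|$ forests. By \eqref{W}, every function $\Theta\ge0$ of the history and of $(\mathbf r,\mathbf y)$ satisfies
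\begin{equation}\label{forest}
\int\Theta\,d\mathbf x^0\le\sum_{\text{rooted forests}}\int\Theta\prod_{\text{edges}}\frac{dr_e}N\prod_{\text{roots}}dy .
\end{equation}

Call a cluster \textit{large} if it has at least $\sqrt N$ elements. Write $\mu_N=\alpha_N+\beta_N$, where $\alpha_N$ is carried by the large clusters, and let $a_N(t)$ be the mass of $\alpha_N(t)$.

\begin{prop}\label{prop:entropy}
Let the $x_i^0$ be independent with a density $\rho^0$ of finite second moment. Fix times $0=t_0<\dots<t_p=t$, numbers $\ell_1,\dots,\ell_p>0$ and an integrable function $\ell>0$. With $a_j=a_N(t_j)$, set
\[
\mathcal J_N\coloneqq\sum_{j=1}^p\big[\ell_j(t_ja_j-t_{j-1}a_{j-1})-(a_j-a_{j-1})\log\ell_j\big]+\int\ell\,dx+\int(t\ell-\log\ell)\,d\beta_N(t).
\]
Then, almost surely,
\begin{equation}\label{entropy}
\liminf_{N\to\infty}\Big(\mathcal J_N-1+\int\log\rho^0\,d\mu_N(0)\Big)\ge0 .
\end{equation}
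\end{prop}
\begin{proof}
Let $\Omega_N=\{\max_i|x_i^0|\le N\}$. This event holds for all large $N$ almost surely, and on it $|y_B|\le N$. We show that
\begin{equation}\label{expmoment}
\int_{\Omega_N}e^{-N\mathcal J_N}d\mathbf x^0\le e^{-N+o(N)}.
\end{equation}
Where the expression in \eqref{entropy} is below $-\delta$, we have $\prod\rho^0(x_i^0)\le e^{N(1-\delta-\mathcal J_N)}$. So by \eqref{expmoment} this part of $\Omega_N$ has probability at most $e^{-\delta N+o(N)}$, and the Borel--Cantelli lemma concludes.

We use \eqref{forest}. Fix the sets $\emptyset=G_0\subset\dots\subset G_p$ of indices in large clusters at the times $t_j$, and put
\[
n_j=|G_j\setminus G_{j-1}|,\qquad v_j=\frac{t_j|G_j|-t_{j-1}|G_{j-1}|}N,\qquad n=N-|G_p| .
\]
Each vertex of the forest chooses either a parent and an edge time, or a position. We bound the contributions of these choices group by group.

A vertex of $G_j\setminus G_{j-1}$ is \textit{exceptional} if it is the closest to the root within its cluster at time $t_j$. There are $e\le\sqrt N$ such vertices. They can be selected in $e^{o(N)}$ ways, and the choices of each have measure at most $t+\pi N^2$. Any other vertex of $G_j\setminus G_{j-1}$ has a parent in $G_j$ and an edge time at most $t_j$. It cannot have both a parent in $G_{j-1}$ and an edge time at most $t_{j-1}$. Its choices thus have measure at most $v_j$. Since $z^me^{-z}\le m!$, the $j$-th group, with its factor in $e^{-N\mathcal J_N}$, contributes at most
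\[
e^{o(N)}\max_{e}\,\ell_j^{n_j}\exp(-N\ell_jv_j)\,v_j^{n_j-e}\le e^{o(N)}\,n_j!\,N^{-n_j}.
\]

The complement of $G_p$ is a union of trees. It contributes at most $e^{-N\int\ell}Z_n$, where $Z_n$ is the total weight of the rooted forests on $n$ vertices when a tree of size $m$ has weight $(t/N)^{m-1}\int(\ell e^{-t\ell})^m$. By Cayley's formula and the exponential formula,
\[
\sum_{n\ge0}\frac{N^nZ_n}{n!}=\exp\Big(\frac Nt\int\sum_{m\ge1}\frac{m^{m-1}}{m!}(t\ell e^{-t\ell})^m\,dx\Big)\le e^{N\int\ell}.
\]
Here we used that $\sum_m m^{m-1}(ze^{-z})^m/m!$ is the smallest root $z'$ of $z'e^{-z'}=ze^{-z}$, hence at most $z$. This group therefore contributes at most $n!\,N^{-n}$.

There are $N!/(n!\prod n_j!)$ choices of sets with given cardinalities, and at most $(N+1)^p$ choices of cardinalities. The total is at most $e^{o(N)}N!\,N^{-N}$, which is \eqref{expmoment}.
\end{proof}

\section{The Mean Field Limit}

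We extract a limit, turn \eqref{entropy} into a relative entropy inequality, and then apply Gronwall's lemma before, across and after the blow-up time.

\begin{thm}\label{thm:limit}
Let $S=0$, let $\rho^0$ satisfy \textup{(H1)}, and let the $x_i^0$ be independent with density $\rho^0$. Almost surely, the following hold for every $T<\infty$.

\noindent\textup{1. (Mean field limit)} $\sup_{t\le T}W_1(\mu_N(t),\bar\mu(t))\to0$.

\noindent\textup{2. (Giant cluster)} Uniformly on $[0,T]$, the fraction of the opinions in the largest cluster tends to $\bar a(t)$, and the fraction in the second largest tends to $0$.
\end{thm}

\begin{proof}
\textbf{Step 1. Compactness.} Choose a countable uniformly dense subset of $\{g\in C_c(\R^2):|g|\le\frac12\}$. Fix a realization for which the second moments of $\mu_N(0)$ are bounded, and for which \eqref{entropy} holds for all rational $t_j,\ell_j$ and all $\ell=\lambda(t,\cdot)(1+g)$ with $g$ in this subset.

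Let $Q_N(t)=\sum_B(|B|/N)^2$, summed over the clusters. Both $a_N$ and $Q_N$ are nondecreasing, and $Q_N\le a_N^2+N^{-1/2}$. By \eqref{weak}, the second moment of $\mu_N$ does not increase, and $\int\varphi\,d\mu_N$ is uniformly Lipschitz for $\varphi\in C^2_c$. So every subsequence has a further subsequence along which
\begin{itemize}
\item $\mu_N\to\mu$ in $W_1$, locally uniformly in time;
\item $a_N\to a$ and $Q_N\to Q\le a^2$ pointwise;
\item $\alpha_N(t)\to\alpha(t)$ and $\beta_N(t)\to\beta(t)$ weakly, for rational $t$.
\end{itemize}
Set
\[
\xi\coloneqq a-\bar a,\qquad\Delta(t)\coloneqq\int\omega\,d|\mu-\bar\mu|,\qquad\cR(t)\coloneqq\int_0^t(\xi^2+\Delta^2)\,dr .
\]
Our aim is to prove $\cR=0$. For rational $t$ put $\delta\coloneqq\beta-\bar\beta$, which has total mass $-\xi$. With $\Psi(z)\coloneqq z-\log(1+z)$, define the relative entropy
\[
\cH(t)\coloneqq\int(\phi_0-\phi)\,d\alpha+\sup_{|g|\le1/2}\Big(\int ug\,d\delta-\int\Psi(g)\,d\beta\Big).
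\]
Both terms are nonnegative. The supremum is the same over Borel functions as over our countable set.

\medskip
\textbf{Step 2. The relative entropy inequality.} We claim that for rational $t>0$, and any constant $\kappa\ge0$ with $\kappa|\xi|\le\frac14$ on $[0,t]$,
\begin{multline}\label{rel}
\cH(t)+\int_0^t\frac{\gamma_0}2(a^2-Q)\,dr\\
\le B_\kappa(t)+\int_0^t\Big[\Big(\frac{\gamma_0}2-\kappa\lambda_0-\frac\kappa2\dot u_0\Big)\xi^2+\Psi(-\kappa\xi)\dot{\bar a}+C\Delta^2\Big]dr,
\end{multline}
where $B_\kappa\coloneqq\frac\kappa2u_0\xi^2+\int_0^\xi\Psi(-\kappa z)\,dz$.

By \eqref{weak} and part 2 of Lemma \ref{lem:radial},
\[
\frac d{dt}\Big(\int\lambda\,dx-\int\phi\,d\mu_N\Big)=\frac{\gamma_0}2(\bar a^2+Q_N)-\frac12\mathcal C_N,\qquad\mathcal C_N\coloneqq\iint\tilde k\,d(\mu_N-\bar\mu)^{\otimes2}.
\]
We could replace $k$ by $\tilde k$ because $\mu_N-\bar\mu$ has mass zero. The functions $\mathcal C_N$ are uniformly bounded, and $\limsup|\mathcal C_N|\le C\Delta^2$. To see the latter, split $\tilde k$ with a continuous cutoff of the $\varepsilon$-neighbourhood of the diagonal. The far part converges, and its limit is at most $C\Delta^2$ in absolute value by Lemma \ref{lem:radial}. As $N\to\infty$ and then $\varepsilon\to0$, the near part is bounded by $C\sum_x\omega(x)^2\mu(\{x\})^2\le C\Delta^2$, since $\omega\bar\mu$ has no atoms.

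For $\ell=\lambda(1+g)$, the identity $\lambda\,dx=u\,d\bar\beta$ shows that the two integrals in $\mathcal J_N$ add up to
\[
\int\lambda\,dx-\int\phi\,d\mu_N+a_N\phi_0-\int(\phi_0-\phi)\,d\alpha_N-\Big(\int ug\,d(\beta_N-\bar\beta)-\int\Psi(g)\,d\beta_N\Big).
\]
At time $0$ we have $\int\lambda\,dx=1$ and $\phi=\log\rho^0$. Hence \eqref{entropy} gives, now with $a_j=a(t_j)$,
\begin{multline}\label{pre}
\cH(t)\le\sum_j\big[\ell_j(t_ja_j-t_{j-1}a_{j-1})-(a_j-a_{j-1})\log\ell_j\big]\\
+a(t)\phi_0(t)+\int_0^t\Big[\frac{\gamma_0}2(\bar a^2+Q)+C\Delta^2\Big]dr .
\end{multline}
By continuity this holds for all real $\ell_j>0$.

Take a partition of small mesh $h$. Let $\tilde a$ be the piecewise affine interpolant of $a$, let $\tilde\xi=\tilde a-\bar a$, and let $\ell_j$ be the mean of $L\coloneqq\lambda_0(1-\kappa\tilde\xi)$ over $[t_{j-1},t_j]$. On this interval $\frac d{dr}(r\tilde a)$ oscillates by $2(a_j-a_{j-1})$. By Jensen's inequality, the sum in \eqref{pre} is therefore at most $Ch$ plus the integral over $[0,t]$ of
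\[
L\,\frac d{dr}(r\tilde a)-\dot{\tilde a}\log L=\lambda_0\tilde a-\phi_0\dot{\tilde a}-\kappa\tilde\xi\big(\lambda_0\tilde\xi-u_0\dot{\tilde\xi}\,\big)+\Psi(-\kappa\tilde\xi)\big(\dot{\bar a}+\dot{\tilde\xi}\,\big).
\]
In this identity we used $u_0\dot{\bar a}=\lambda_0\bar a$. We integrate by parts, using $\dot\phi_0=-\gamma_0\bar a-\lambda_0$, and let $h\to0$. This proves \eqref{rel}. Taking $\kappa=0$ gives
\begin{equation}\label{HR}
\cH\le C\cR .
\end{equation}

\medskip
\textbf{Step 3. Away from the blow-up time.} Let $0\le g\le u/2$, and test the supremum in $\cH$ with $\pm g$ according to the sign of $\delta$. Since $\Psi(z)\le z^2$ for $|z|\le\frac12$, and $\beta\le\bar\beta+|\delta|$, we find
\begin{equation}\label{coer}
\frac12\int ug\,d|\delta|\le\cH+\int g^2\,d\bar\beta .
\end{equation}
In particular, for $t\neq1$, $\cH=0$ forces $\delta=0$, so below we may assume $\cH>0$. Moreover $\phi_0-\phi\ge c(|x|\wedge1)^2$, so by the Cauchy--Schwarz inequality
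\begin{equation}\label{Delta}
\Delta\le\int\omega\,d|\delta|+\int\omega\,d\alpha\le C\int\sqrt u\,d|\delta|+C\sqrt{a\cH/u_0}.
\end{equation}
If $|t-1|\ge\varepsilon$, then $u$ is bounded below. The constant function $g=c_\varepsilon\min(1,\sqrt\cH)$ gives $|\delta|(\R^2)\le C_\varepsilon\sqrt\cH$, and hence
\begin{equation}\label{away}
\xi^2+\Delta^2\le C_\varepsilon\cR\qquad\text{for }|t-1|\ge\varepsilon .
\end{equation}
Bounds of this kind extend from rational $t$ to almost every $t$, because $\Delta$ is lower semicontinuous and $\xi$ is continuous off a countable set. Gronwall's lemma gives $\cR(1)=0$.

\medskip
\textbf{Step 4. Across the blow-up time.} Let $t=1+\tau$ with $0<\tau\le1$. On $\{u\le\frac12\}$ the function $\gamma$ is bounded below. So Lemma \ref{lem:radial} gives, for $0<h\le1$,
\[
\bar\beta(\{u\le h\})\le Ch,\qquad\int_{u>h}u^{-2}d\bar\beta\le\frac Ch,\qquad\int u^{-1}d\bar\beta\le C\log\frac2\tau .
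\]

\textit{An a priori bound.} Use \eqref{coer} with $g=\frac{h^2}{2u}\mathbf 1_{u>h}$. As $\delta^-\le\bar\beta$, we get $\delta^-(\R^2)\le4\cH/h^2+Ch$. Optimizing gives $\delta^-(\R^2)\le C\cH^{1/3}$. Since $a+\delta^+(\R^2)=\bar a+\delta^-(\R^2)$ and $\bar a\le C\tau$, it follows that
\[
a+|\delta|(\R^2)\le C(\tau+\cH^{1/3}).
\]
With \eqref{HR} this yields $\cR'\le C(\tau^3+\cR)^{2/3}$. Therefore
\begin{equation}\label{apriori}
\cH\le C\cR\le C\tau^3,\qquad a\le C\tau .
\end{equation}

\textit{Estimate on $\Delta$.} By \eqref{apriori}, the function $g=c\sqrt{\cH/u}$ is at most $u/2$ if $c$ is small. Inserting it in \eqref{coer} and using \eqref{Delta}, we obtain
\begin{equation}\label{Dlog}
\Delta^2\le C\log^2(2/\tau)\,\cH .
\end{equation}

\textit{Estimate on $B_\kappa$.} Here $o(1)$ refers to $\tau\to0$. Put $y\coloneqq\gamma_*\xi/u_0$. By \eqref{apriori} and $\xi\ge-\bar a$, we have $-2.1\le y\le C$ for small $\tau$. Let
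\[
\vartheta\coloneqq0.45,\qquad p\coloneqq\vartheta\gamma_*\xi>-u_0,\qquad\nu\coloneqq u_0p+\tfrac12p^2,\qquad G\coloneqq u-\sqrt{u^2+2\nu}.
\]
Then $uG-\frac12G^2=-\nu$, and $|G|\le\min(|p|,2|\nu|/u)=O(\tau)$. Test $\cH$ with $g=G/A$, where $A=1+O(\tau)$ is chosen so that $\Psi(g)\le\frac A2g^2$. This gives
\[
A\cH\ge\int\Big(uG-\frac{G^2}2\Big)d\delta-\frac12\int G^2d\bar\beta=\nu\xi-\frac12\int G^2d\bar\beta .
\]
The region $\{u>\tau^{1/4}\}$ contributes $O(\nu^2\tau^{-1/2})=o(u_0\xi^2)$ to the last integral. On its complement $t\gamma=\gamma_*+o(1)$, and a direct computation gives $\int_{u_0}^\infty G^2du=u_0p^2+\frac23p^3$. Hence, for small $\tau$,
\[
\cH\ge\gamma_*u_0\xi^2\Big[\vartheta-\frac{\vartheta^2}2+\Big(\frac{\vartheta^2}2-\frac{\vartheta^3}3\Big)y-o(1)\Big]\ge\gamma_*u_0\xi^2(0.34+0.07y).
\]
Now choose $\kappa=\frac35\gamma_*$. Since $y\ge-2.1$, for small $\tau$ we get
\[
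B_\kappa=\gamma_*u_0\xi^2\big(0.3+0.06y+o(1)\big)\le0.95\,\cH .
\]

For the same $\kappa$, part 1 of Lemma \ref{lem:radial} shows that the terms involving $\xi$ under the last integral of \eqref{rel} equal
\[
\gamma_*\xi^2\Big(\frac12-\frac35-\frac3{10}+\frac9{25}+o(1)\Big)\le0 .
\]
So there is $\tau_0>0$ such that $\cH(t)\le C\int_1^t\Delta^2\,dr$ for rational $t\in(1,1+\tau_0]$. The factor in \eqref{Dlog} is integrable, and Gronwall's lemma gives $\Delta=0$ almost everywhere on this interval. Then $\cH=0$, so $\xi=0$, and $\cR(1+\tau_0)=0$.

\medskip
\textbf{Step 5. Conclusion.} By \eqref{away}, $\cR=0$ for all times. Thus $\mu=\bar\mu$ off the origin for almost every $t$. Both are continuous curves of probability measures, so $\mu=\bar\mu$. Moreover $a=\bar a$ and, by \eqref{rel} with $\kappa=0$, $Q=\bar a^2$ almost everywhere. These limits do not depend on the subsequence, which proves 1.

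By monotonicity, $a_N\to\bar a$ and $Q_N\to\bar a^2$ locally uniformly. The two largest cluster fractions $b_1\ge b_2$ satisfy $b_1^2+b_2^2\le Q_N\le b_1a_N+N^{-1/2}$. This proves 2.
\end{proof}

\section{Failure of the Mean Field Limit}

\subsection{The initial data}

In this section $S$ is arbitrary and $\R^2=\mathbb C$. The notation of Sections \ref{sec:radial}--4 is no longer in force. Let $q>0$ be small. The symbols $O$ and $o$ refer to $q\to0$, and constants are absolute unless stated otherwise. Set
\[
\Lambda\coloneqq\log\frac1q,\qquad b\coloneqq q^{1.54},\qquad\eta\coloneqq q^{10},\qquad\ell\coloneqq\sqrt{q\theta},\qquad h_*(z)\coloneqq\sum_{j\ge1}\frac{2\theta^jz}{1-\ell^{2j}z^2}.
\]
Since $h_*(1)=\frac{2\theta}{1-\theta}+O(q)$, we can fix $\theta=\frac15+O(q)$ such that
\begin{equation}\label{tune}
h_*(1)=\tfrac12+2q-b .
\end{equation}
The function $h_*$ is odd, $h_*'(z)=\frac12+O(q(1+|z|^2))$ for $|z|\le2\Lambda$, and
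\begin{equation}\label{selfsim}
h_*'(z)=\theta F_*'(\ell z),\qquad F_*(z)\coloneqq\frac{2z}{1-z^2}+h_*(z).
\end{equation}

\medskip
\textbf{Hypothesis (H2).} The probability density $\rho^0$ equals $\rho^{\rm ext}+\sum_{n\ge n_*}(\rho_n^++\rho_n^-)$. Here $\rho_n^\pm\ge0$ has mass $2\pi q^n$ and is supported in the disc $B(\pm\ell^n,\eta\ell^n)$. The function $\rho^{\rm ext}\ge0$ is supported in finitely many disjoint compact convex subsets of $\{|x|>2\ell^{n_*}\}$.

\begin{thm}\label{thm:fail}
There is $q_0>0$ such that the following hold.

\noindent\textup{1. (No deterministic limit)} Let $\rho^0$ satisfy \textup{(H2)} with $q\le q_0$, let $S$ be odd, bounded and Lipschitz, and let the $x_i^0$ be independent with density $\rho^0$. There are $c>0$, times $t_n\downarrow0$, and for each $n$ two disjoint $W_1$-compact sets $\mathcal A_n,\mathcal B_n$, such that for all $N\ge N_0(n)$
\[
\mathbb P(\mu_N(t_n)\in\mathcal A_n)\ge c,\qquad\mathbb P(\mu_N(t_n)\in\mathcal B_n)\ge c .
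\]
In particular, no subsequence of $(\mu_N(t_n))_N$ converges in probability to a deterministic measure.

\noindent\textup{2. (Density)} For $1\le p<\infty$, every probability density in $L^p$ is a limit in $L^1\cap L^p$ of such data which are smooth away from the origin.
\end{thm}

The mechanism is the following. The $n$-th pair of discs is pulled together by its own attraction and pulled apart by the larger pairs. By \eqref{tune} these effects balance up to an inward bias $b$. If the next smaller pair collapses, the bias prevails and the $n$-th pair collapses too. If the smaller pair flies apart, it sticks to the $n$-th pair. This removes some of the attraction, and the $n$-th pair flies apart too. The $n$-th step takes a time of order $\Lambda\theta^n$, which is summable.

\subsection{The dynamics at one scale}

Particles starting in the two discs of index $n$ have \textit{level} $n$. Let $\cG_n$ be the set of particles of level at least $n$. An initial configuration in the support of $\rho^0$ is \textit{regular of depth $K$} if each disc of level $n\le K$ carries the mass $2\pi q^n$ up to a relative error $\eta$. It is of \textit{type A} if moreover the mass of $\cG_{K+1}$ is between $5$ and $6$ times $2\pi q^{K+1}$, and of \textit{type B} if $\cG_{K+1}$ is empty.

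We fix a large integer $n_1$ and then a much larger $n_0$, depending only on $q,\rho^0,S$. We consider configurations of either type with $K>n_0$, and times $t\le t^*\coloneqq3\Lambda\theta^{n_0}$.

Let $n_1\le n\le K$, and let $\zeta_n(t)$ be the barycenter of $\cG_n$. The \textit{variables of level $n$} are $\tau=t/\theta^n$ and $z=(x-\zeta_n)/\ell^n$, with $2\pi q^n$ as the unit of mass. In these variables $\cG_n$ is a centered measure $\nu_n$, whose particles move by
\begin{equation}\label{scaled}
\frac{d\bar z}{d\tau}=\int_{y\ne z}\frac{\nu_n(dy)}{y-z}+h_n(z).
\end{equation}
Here $h_n$ is the field of the particles outside $\cG_n$ in the moving frame, and it is holomorphic away from them. Let $R_n$ be the largest value of $|z|$ on $\cG_n$. Let $\tau_n$ be the minimum of $2.8\Lambda$, of $t^*/\theta^n$, and of the first time at which $R_n=\Lambda$.

We call the particles of level $n$ \textit{heavy} and those of $\cG_{n+1}$ \textit{light}. The light part $\sigma_n$ of $\nu_n$ has mass $\fm\le7q$, and $\fm=2q+O(q^2)$ if $n<K$. By the choice of $n_1$ and $n_0$, all weights are $1+O(\eta)$. For $\tau\le\tau_n$, their variation adds only $O(\eta)$ to the $\tau$-derivative of any moment of order at most four. In particular $\int h_n\,d\nu_n=O(\eta)$. Finally, set
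\[
E(\tau)\coloneqq2b(e^{\theta\tau}-1)+q^{1.9}e^{2\tau/3}.
\]
This increasing function is at most $q$, $q^{0.8}$ and $q^{0.03}$ up to the times $0.6\Lambda$, $1.6\Lambda$ and $2.8\Lambda$ respectively. Direct integration gives
\begin{equation}\label{intE}
\int_0^\tau e^{\tau-r}E(r)\,dr\le\Big(\frac{2\theta b}{1-\theta}+3q^{1.9}\Big)(e^\tau-1)=\Big(\frac12+o(1)\Big)b\,(e^\tau-1).
\end{equation}

\begin{lem}\label{lem:field}
Let $n_1\le n\le K$ and $\tau\le\tau_n$.

\noindent\textup{1.} The disc $|z|\le2\Lambda$ contains only particles of $\cG_n$, and $|h_n'-h_*'|\le E(\tau)$ on it.

\noindent\textup{2.} $R_n\le3$ if $\tau\le0.6\Lambda$. The heavy particles of each disc form one cluster by time $4\eta^2$, before meeting any other particle.

\noindent\textup{3.} If $n>n_1$, then $\varepsilon\coloneqq(\zeta_n-\zeta_{n-1})/\ell^{n-1}$ satisfies $|\varepsilon|\le q^{1.45}e^{\tau/2}\le q^{0.05}$. Moreover, in their own variables, the particles of level $n-1$ are within $o(1)$ of $\pm1$.
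\end{lem}

We write $w^\pm$ for the positions of the two heavy clusters. During $[0,4\eta^2]$, $w^\pm$ denotes any particle of the corresponding disc. All positions and moments used below change by $O(\eta)$ in that interval, so differential inequalities are needed only after it.

\begin{proof}
\textbf{Step 1. Part 1 implies part 2.} The function $h_n-z/2$ has mean $O(\eta)$, so part 1 gives
\begin{equation}\label{linear}
h_n(z)=\tfrac12z+O\big((1+R_n)^3(q+E)\big)\qquad\text{for }|z|\le R_n .
\end{equation}
Let $D\ge R_n$ be the diameter of $\cG_n$. While $D\le3$ and $\tau\le0.6\Lambda$, Lemma \ref{lem:hull} gives $\frac d{d\tau}D^2\le D^2-4+Cq$. So $D^2\le4+Cqe^\tau<9$. By the same lemma, during $[0,4\eta^2]$ the convex hulls of the two heavy families and of the light one expand by $O(\eta^2)$. Meanwhile the squared diameter of each heavy family starts at most $4\eta^2$ and decreases at rate at least $1$.

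\textbf{Step 2. The case $n=n_1$.} Initially $\zeta_{n_1}=O(\eta\ell^{n_1})$. The discs of level $n_1-j$ contribute to $h_{n_1}'$ the $j$-th term of $h_*'$, up to $O(\eta\theta^j)$. The missing terms $j>n_1-n_*$ and the exterior particles contribute $O(\eta)$ if $n_1$ is large. The discs of level below $n_1$, the exterior convex sets and the convex hull of $\cG_{n_1}$ are finitely many separated convex sets. By Lemma \ref{lem:hull}, if $n_0$ is large then up to time $t^*$ they expand, and $\zeta_{n_1}$ moves, as little as we wish. Hence $|h_{n_1}'-h_*'|\le C\eta\le E$.

\textbf{Step 3. From $n-1$ to $n$.} We use the variables of level $n-1$, whose time is $r=\theta\tau\le0.56\Lambda+o(1)$. By part 2, $r\le\tau_{n-1}$ and $R_{n-1}\le3$. Let $d\coloneqq|w^+-1|$. Initially $\varepsilon=O(q^2)$ and $d=O(q^3)$. We assume
\begin{equation}\label{boot}
|\varepsilon|\le q^{1.45}e^{\tau/2},\qquad d\le q^{0.9}
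\end{equation}
up to some time $\tau\le\tau_n$, and improve both bounds.

The light particles lie within $\ell\Lambda$ of their barycenter $\varepsilon$, and $w^++w^-=O(q|\varepsilon|+\eta)$. Since $h_*-z/2$ is odd and $O(q)$-Lipschitz on $|z|\le3$, we have $\int h_*\,d\nu_{n-1}=O(q^2)$. So $h_{n-1}-h_*$ has mean $O(q^2)$ and derivative at most $E(r)$. It is therefore $O(E(r))$ on $|z|\le3$. At $w^+$ it is at most $(1+o(1))E(r)$, because the mean distance from $w^+$ under $\nu_{n-1}$ is $1+o(1)$. By \eqref{scaled},
\[
\frac{d\bar w^+}{dr}=\Big(h_*(w^+)-\frac{1/2+2q}{w^+}\Big)+(h_{n-1}-h_*)(w^+)+O(q|\varepsilon|+\Lambda^2q^2).
\]
By \eqref{tune} the first bracket equals $-b$ at $w^+=1$, and its derivative is $1+O(q^{0.9})$. Thus
\[
\dot d\le(1+Cq^{0.9})d+b+(1+o(1))E(r)+Cq^{2.45}e^{5r/2}.
\]
By \eqref{intE},
\begin{equation}\label{dbound}
d\le1.6\,b(e^r-1)+q^{2.4}e^{\tau/2}\le Cbe^r\le Cq^{0.98}.
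\end{equation}

Let $F$ be the sum of $h_{n-1}$ and the field of the heavy particles. For $|y|\le|\varepsilon|+2\ell\Lambda=o(1)$ we have
\[
|F-F_*|\le Cbe^r,\qquad|F'-F_*'|\le4.1\,d+E(r)+C(q|\varepsilon|+\eta).
\]
The derivative of $\bar\varepsilon$ is the mean of $F$ over the light particles, up to $O(\eta)$. Since $F_*(y)=F_*'(0)y+O(|y|^3)$ and $F_*'(0)=\frac52+O(q)$,
\[
\frac{d|\varepsilon|}{dr}\le\Big(\frac52+Cq^{0.1}\Big)|\varepsilon|+C\Lambda^3q^{1.5}e^r .
\]
So $|\varepsilon|\le C\Lambda^3q^{1.5}e^{\tau/2}$. Together with \eqref{dbound} this improves \eqref{boot}, which therefore holds up to $\tau_n$. This proves part 3 and the first assertion of part 1.

Finally, $h_n'(z)=\theta F'(\varepsilon+\ell z)$. As $F_*'$ is even, for $|z|\le2\Lambda$ and $\tau\le2.8\Lambda$ we have
\[
|F_*'(\varepsilon+\ell z)-F_*'(\ell z)|\le C|\varepsilon|(|\varepsilon|+\ell\Lambda)=o(E(\tau)).
\]
By \eqref{dbound}, $d\le(0.8+o(1))E(\tau)$. Hence \eqref{selfsim} gives $|h_n'-h_*'|\le\theta(4.28+o(1))E(\tau)\le E(\tau)$.
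\end{proof}

From now on $n_0\le n\le K$, so $t^*$ imposes no restriction on $\tau_n$. Let $I\coloneqq\int|z|^2d\nu_n$ and $Y\coloneqq\int(\im z)^2d\nu_n$. Let $\fa\le\fm$ be the light mass which is stuck to a heavy cluster.

\begin{lem}\label{lem:virial}
Let $\tau\le\tau_n$.

\noindent\textup{1.} If $R_n\le R$ on $[0,\tau]$, then $Y(\tau)\le C(1+R)^6(q+E(\tau))^2$.

\noindent\textup{2.} If $I\le2.2$ on $[0,\tau]$, then $R_n\le1.5$ on $[0,\tau]$.

\noindent\textup{3.} If $\tau\le1.6\Lambda$, and if $R_n\le3$ and $w^+\ne w^-$ on $[0,\tau]$, then for some $\vartheta\in[1,7]$
\begin{equation}\label{virial}
e^{-\tau}(I(\tau)-2)=\int_0^\tau(1+o(1))\,e^{-r}(8q-4\fm+2\fa)\,dr-\vartheta b(1-e^{-\tau})+O(q^2).
\end{equation}
\end{lem}
\begin{proof}
1. By \eqref{weak}, the internal forces do not increase convex moments. So \eqref{linear} gives $\dot Y\le-Y+C(1+R)^3(q+E)\sqrt Y+C\eta$. Since $Y(0)=O(\eta^2)$ and $E$ is increasing, the bound follows.

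2. When $R_n\le3$ we have $w^-=-w^++O(q)$ and $2|w^+|^2=I+O(q)$. Suppose that $1.4\le R_n\le1.5$ and that a particle is at $z$ with $|z|=R_n$. The light particles pull it inward. Therefore
\[
\frac12\frac{d|z|^2}{d\tau}\le\frac{|z|^2}2-\re\frac2{1-(w^+/z)^2}+o(1)\le1.125-\frac2{1+1.1/1.96}+o(1)<0 .
\]

3. Symmetrization gives $\dot I=2\re\int zh_n\,d\nu_n-\nu_n^{\otimes2}(\{z\ne y\})+O(\eta)$, and
\[
\nu_n^{\otimes2}(\{z\ne y\})=2+4\fm-2\fa+O(q^2).
\]
Since $\nu_n$ is centered, $|\int z(h_n-h_*)\,d\nu_n|\le EI$. On $|z|\le3$ we have $zh_*(z)=h_*(1)z^2+O(q|z^2-1|)$. Moreover $\re\int z^2d\nu_n=I-2Y$ and $\int|z^2-1|\,d\nu_n\le C(q+|I-2|+\sqrt Y)$. By part 1, $q^2+Y=o(E)$. Using \eqref{tune}, we conclude that
\[
\big|\dot I-(I-2)-(8q-4\fm+2\fa)+4b\big|\le(4+o(1))E+Cq^{0.8}|I-2| .
\]
Since $I(0)=2+O(q^2)$, Duhamel's formula and \eqref{intE} give \eqref{virial}.
\end{proof}

If $w^+=w^-$ and $R_n\le3$, then $I=O(q)$. So \eqref{virial} and part 2 of Lemma \ref{lem:field} show that
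\begin{equation}\label{early}
I=2+O(qe^\tau)\quad\text{and}\quad|w^\pm|=1+o(1)\qquad\text{for }\tau\le0.6\Lambda,
\end{equation}
and \eqref{virial} is valid on this whole interval.

\subsection{Proof of Theorem \ref{thm:fail}}

We say that level $n$ \textit{closes} if $R_n\le1.5$ on $[0,2.8\Lambda]$. We say that it \textit{opens} if $\re\int z^2d\nu_n\ge A_0$ at some time $\tau\le\min(\tau_n,1.6\Lambda)$. The absolute constant $A_0$ is fixed in Step 2, before $q_0$.

\medskip
\textbf{Step 1. For type A, every level $n_0\le n\le K$ closes.} We use downward induction. If $n=K$, then $8q-4\fm+2\fa\le8q-2\fm<0$. If $n<K$ and level $n+1$ closes, then $8q-4\fm=O(q^2)$. Moreover $\fa=0$ for $\tau\le0.55\Lambda<2.8\theta\Lambda$, by part 1 of Lemma \ref{lem:field} at level $n+1$. In both cases the integral in \eqref{virial} is at most $Cq^{1.55}=o(b)$. By Lemma \ref{lem:virial} and continuity,
\[
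I-2\le b-\tfrac12be^\tau\quad\text{and}\quad R_n\le1.5
\]
as long as $\tau\le1.6\Lambda$ and $w^+\ne w^-$. Since $I\ge0$ and $be^{1.6\Lambda}\to\infty$, the heavy clusters merge before time $1.6\Lambda$. Afterwards $I=O(q)$ as long as $R_n\le3$. By part 2 of Lemma \ref{lem:virial}, $R_n\le1.5$ up to time $2.8\Lambda$.

\medskip
\textbf{Step 2. If $n<K$ and level $n+1$ opens, one of its two clusters sticks to $w^+$ or $w^-$ by time $0.53\Lambda$.} Here we use the variables of level $n$. Suppose that the claim fails. Then $\fa\le7q^2$ on $[0,0.53\Lambda]$, and \eqref{virial} gives $|I-2|\le Cbe^\tau\le Cq$ there. Also $Y=O(q^2)$. Hence, on this interval,
\[
(w^\pm)^2=1+O(q),\qquad w^-=-w^++O(q),\qquad h_n(z)=\tfrac12z+O(q).
\]
Consider
\[
X\coloneqq\fm-\int|z^2-1|^2d\nu_n=\int\chi\,d\sigma_n+O(q^2),\qquad\chi(z)\coloneqq2\re z^2-|z|^4 .
\]
With $G(z)\coloneqq4(z^2-1)\bar z$, equation \eqref{scaled} gives
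\[
\dot X=\frac12\iint_{z\ne y}\re\frac{G(z)-G(y)}{z-y}\,d\nu_n^{\otimes2}-\re\int Gh_n\,d\nu_n+O(\eta).
\]
Pairs of light particles contribute $O(q^2)$, and so does the stuck light mass. The terms involving only heavy particles are also $O(q^2)$, because both $G(w^\pm)$ and $h_n(w^\pm)+(w^\mp-w^\pm)^{-1}$ are $O(q)$. For a free light particle at $z$,
\[
\frac{G(z)-G(w^\pm)}{z-w^\pm}=4(z+w^\pm)\bar z+O(q).
\]
Per unit mass, such a particle thus contributes, up to $O(q)$,
\[
8|z|^2-2|z|^2(\re z^2-1)=10|z|^2-2|z|^2\re z^2\ge5\chi(z).
\]
We conclude that $\dot X\ge5(X-C_0q^2)$, with an absolute constant $C_0$.

Level $n+1$ opens at a time $\tau'\le1.6\theta\Lambda\le0.33\Lambda$. By Lemma \ref{lem:field}, the barycenter of $\sigma_n$ is then $O(q^{0.65})$, and $\sigma_n$ is supported in $|z|\le2\ell\Lambda$. Hence
\[
X(\tau')\ge2A_0q\ell^2-Cq^2=(2\theta A_0-C)q^2\ge(C_0+3)q^2
\]
if $A_0$ is a large absolute constant. Then $X(\tau'+\Lambda/5)\ge3q>\fm$, which contradicts the definition of $X$.

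\medskip
\textbf{Step 3. For type B, every level $n_0\le n\le K$ opens.} We again use downward induction. If $n=K$, then $\fm=\fa=0$. If $n<K$ and level $n+1$ opens, then $8q-4\fm=O(q^2)$, and $\fa\ge q/2$ for $\tau\ge0.53\Lambda$ by Step 2. In both cases \eqref{virial} gives
\[
I-2\ge(cq^{1.53}-8b)e^\tau\ge\tfrac c2q^{1.53}e^\tau\qquad\text{for }\tau\ge0.53\Lambda+1,
\]
as long as $I\le2.2$ and $\tau\le1.6\Lambda$. This bound and \eqref{early} keep the heavy clusters apart. So $I$ reaches $2.2$ at a first time $\tau'\le1.55\Lambda$, and $R_n(\tau')\le1.5$.

By Lemma \ref{lem:hull}, $R_n\le3e^{\tau-\tau'}<\Lambda$ for $0\le\tau-\tau'\le\log(10A_0)$. On this interval $Y=o(1)$ and $\nu_n^{\otimes2}(\{z\ne y\})\le2+O(q)$. Therefore \eqref{linear} gives $\dot I\ge I-2.1$. At the end of the interval $I\ge A_0+2$, and so $\re\int z^2d\nu_n=I-2Y\ge A_0$.

\medskip
\textbf{Step 4. The two outcomes are separated.} Fix $n\ge n_0$ and let $t_n\coloneqq0.54\Lambda\theta^n$. Let $\mathcal A_n$ be the $W_1$-closure of the set of all $\mu_N(t_n)$ arising from configurations of type A, with any $N$ and any depth $K>n$. Define $\mathcal B_n$ likewise for type B. These sets are compact, since all supports lie in a fixed disc. By Steps 1--3, Lemma \ref{lem:field} and \eqref{early}, at time $t_n$ we have
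\begin{equation}\label{gap}
\nu_n(\{|z|\le\tfrac14\})\ge1.9q\ \text{ for type A},\qquad\nu_n(\{|z|\le\tfrac34\})\le1.1q\ \text{ for type B}.
\end{equation}

Suppose that a sequence of each type had the same limit. At time $t_n$, the group $\cG_{n_1}$ lies in $B(0,2\ell^{n_1})$, and all other particles lie outside $B(0,3\ell^{n_1})$. So the measures carried by $\cG_{n_1}$, and their barycenters, have the same limits along both sequences. For $n_1\le j<n$, Lemma \ref{lem:field} shows that $\cG_{j+1}$ lies within $\ell^j/4$ of $\zeta_j$, while the rest of $\cG_j$ is farther than $3\ell^j/4$. By induction on $j$, the measures $\nu_n$ have the same limit along both sequences. This contradicts \eqref{gap}, so $\mathcal A_n\cap\mathcal B_n=\emptyset$.

\medskip
\textbf{Step 5. Both types occur.} Let $\Gamma\ge1$ be a large constant depending on $q$, and define $K=K(N)$ by $\Gamma\le2\pi q^{K+1}N<\Gamma/q$. Then $K\to\infty$. The number $Z=|\cG_{K+1}|$ is binomial, with mean between $\Gamma$ and $3\Gamma/q$. The values $Z=0$ and $Z=\lceil10\pi q^{K+1}N\rceil$ are admissible for types B and A respectively, and they are bounded in $N$. By the Poisson approximation, each has probability at least some $2c>0$ for large $N$.

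Given either value, the number of particles in a disc of level $n\le K$ is binomial with mean $2\pi q^nN(1+\delta_N)$, where $\delta_N\to0$ as $N\to\infty$. By Chebyshev's inequality, the configuration fails to be regular with conditional probability at most
\[
\sum_{n\le K}\frac C{\eta^2q^nN}\le\frac C{\eta^2\Gamma}\le\frac12 .
\]
So each type has probability at least $c$. With Step 4, this proves 1.

\medskip
\textbf{Step 6. Density.} Given $p$, choose $q\le q_0$ with $q\theta^{1-p}<1$, and let the $\rho_n^\pm$ be rescaled copies of one smooth bump. Then $\|\rho_n^\pm\|_p^p=C_{p,q}(q\theta^{1-p})^n$, so the sum in (H2) tends to $0$ in $L^1\cap L^p$ as $n_*\to\infty$. Any probability density in $L^p$ can be approximated in $L^1\cap L^p$ by smooth nonnegative functions supported in finitely many disjoint closed squares which avoid the origin. We take for $\rho^{\rm ext}$ the multiple of such a function which makes the total mass $1$. This proves 2. \hfill$\square$

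\section{Appendix A: The Burgers Solution}

\begin{proof}[Proof of Lemma \ref{lem:radial}]
The function $\sigma\mapsto\sigma-tM^0(\sigma)$ vanishes at $0$, tends to infinity, and is strictly convex for $t>0$. Hence $\sigma(t,s)$ is continuous, and $u>0$ except at $(t,s)=(1,0)$. Off that point $\partial_s\sigma=1/u$ and $\partial_t\sigma=M/u$. Therefore
\[
\partial_sM=\frac\lambda u,\qquad\partial_tM=\frac{\lambda M}u,\qquad\partial_su=t\gamma\,\partial_sM,\qquad\partial_s\phi=-\gamma,\qquad\partial_t\phi=-\gamma M-\lambda .
\]
The last two expressions are continuous also at $(1,0)$, so $\phi$ is $C^1$.

1. The second and third identities give $u_0\dot{\bar a}=\lambda_0\bar a$ and the image of $\bar\beta$. For $t\le1$ we have $\bar a=0$ and $u_0=1-t$. As $t\downarrow1$, the expansion $M^0(\sigma)=\sigma-\frac{\gamma_*}2\sigma^2+o(\sigma^2)$ gives $\sigma_0\sim\bar a\sim2(t-1)/\gamma_*$ and $u_0\sim t-1$. Thus
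\[
\dot{\bar a}=\frac{\lambda_0\bar a}{u_0}\to\frac2{\gamma_*},\qquad\dot\lambda_0=-\gamma_0\dot{\bar a}\to-2,\qquad\dot u_0=-\lambda_0-t\dot\lambda_0\to1,
\]
and the Lipschitz bounds follow. Near $(1,0)$, $\partial_s(u^2)=2t\gamma\lambda$ is bounded above and below, so $u^2$ is comparable to $(t-1)^2+s$. Away from this point $c\le u\le1$, since $u$ is nondecreasing in $s$.

2. In complex notation, for $|y|\le|x|$ and $y\ne x$,
\begin{equation}\label{kernel}
k(x,y)=\gamma(x)+(\gamma(x)-\gamma(y))\re\frac y{x-y}.
\end{equation}
If $|y|<|x|$, the last factor has mean zero under rotation of either variable. Since $\gamma\,dM=-df(\sigma)$, we obtain $\int k(x,y)\,\bar\mu(dy)=\gamma M+\int_s^\infty\gamma\,dM=\gamma M+\lambda$. Integrating once more,
\[
\iint k\,d\bar\mu^{\otimes2}=\gamma_0\bar a^2+\lambda_0\bar a+\int_{\sigma_0}^\infty(f^2-f'M^0)\,d\sigma=\gamma_0\bar a^2+2\lambda_0\bar a+2\int_{\sigma_0}^\infty f^2d\sigma .
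\]
On the other hand, $\int\lambda\,dx=\int_{\sigma_0}^\infty f(1-tf)\,d\sigma$ has derivative $-\lambda_0\bar a-\int_{\sigma_0}^\infty f^2d\sigma$.

3. By symmetry let $|y|\le|x|$. By \eqref{kernel},
\[
|\tilde k(x,y)|\le|\gamma_0-\gamma(y)|+|y|\,\frac{|\gamma(x)-\gamma(y)|}{|x-y|},\qquad\tilde k(x,x)=2(\gamma_0-\gamma(x)).
\]
Since $\sigma\ge s$, (H1) gives $|\nabla\gamma|\le C|x|/((1+|x|^2)u)$. With $\varrho=|x|\wedge1$, part 1 shows that $\gamma$ is Lipschitz on $B(0,|x|)$ with constant $C\varrho/(|t-1|+\varrho)$. If $|y|\le1$, it follows that
\[
|\tilde k(x,y)|\le\frac{C|y|\varrho}{|t-1|+\varrho}\le C\omega(x)\omega(y).
\]
If $|y|\ge1$, then $|\gamma(x)-\gamma(y)|\le C|x-y|/|y|$. So $\tilde k$ is bounded, while $\omega(x)\omega(y)\ge1$.
\end{proof}

\end{document}
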